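\documentclass[a4paper,12pt]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
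\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\title{Discreteness of volumes of singularities\\ with bounded embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Only finitely many triangle singularities are hypersurfaces,
and Hashimoto, Lee and Ueda proved the same
for their analogues in each higher dimension.
We prove a finiteness theorem of this kind
for singularities which need not be graded or hypersurfaces.
The volumes of isolated $\bQ$-Gorenstein singularities
of bounded index and embedding dimension form a discrete set,
and a bound on the volume bounds the Cartier index
and the exceptional divisor of the log canonical modification.
We deduce that Gorenstein singularities of bounded volume
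and embedding dimension have their volume determined by a jet of fixed order,
and that canonically polarized orbifolds
whose canonical rings have a given number of generators
form a bounded family.
\end{abstract}

\section{Introduction}

Let $p_1,\ldots,p_n$ be positive integers with $n\ge3$ and $\sum_i 1/p_i<1$.
Choose hyperplanes $H_1,\ldots,H_n$ in general position in $S=\bP^{n-2}$,
and put $\Delta=\sum_i(1-1/p_i)H_i$.
The spectrum of the \emph{canonical ring}
\begin{align}\label{eq:canring}
 R(S,\Delta)=\bigoplus_{j\ge0}H^0\bigl(S,\lfloor j(K_S+\Delta)\rfloor\bigr)
\end{align}
is a \emph{triangle singularity} for $n=3$.
For $n\ge4$ it is the \emph{generalized triangle singularity}
with signature $(p_1,\ldots,p_n)$ of Hashimoto, Lee and Ueda.

\begin{theorem}[\cite{Dol} for $n=3$, \cite{HLU} for $n\ge4$]\label{th:known}
For each $n$, only finitely many signatures give a hypersurface.
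\end{theorem}

For $n=3$ one obtains the $14$ exceptional unimodal singularities
of Arnold \cite{Arn}.
The proof in \cite{HLU} analyzes monomial generators of the ring.
We show that Theorem~\ref{th:known} is a case of a general property
of singularities which are not log canonical,
in which neither the grading nor the form of the equations plays a role.

By a \emph{singularity} $(X,x)$ we mean the germ of a normal complex variety
of dimension $d\ge2$ at a closed point, with $K_X$ $\bQ$-Cartier.
Suppose that $X$ is log canonical (lc) away from $x$.
By Odaka and Xu \cite{OX}, it has a unique \emph{lc modification}.
This is a projective birational morphism $f\colon Y\to X$,
with reduced exceptional divisor $E$,
such that $(Y,E)$ is lc and $K_Y+E$ is $f$-ample. Put
\begin{align}
 Z=f^*K_X-(K_Y+E),\qquad \vol(X)=-(-Z)^d.
\end{align}
If $X$ is lc, then $Z=0$.
Otherwise $Z$ is effective with support $E=f^{-1}(x)$,
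and the \emph{volume} $\vol(X)$ is positive.
For surfaces it is Wahl's characteristic number \cite{Wah},
and for isolated singularities it is the volume of
Boucksom, de Fernex and Favre \cite{BdFF}, by \cite[Theorem 3.2]{Zha}.
The singularity with signature $(p_1,\ldots,p_n)$
has volume $(1-\sum_i1/p_i)^{n-2}$.

Let $\cS(N,r)$ be the class of singularities of embedding dimension at most $N$
such that either
\begin{itemize}
\item $rK_X$ is Cartier and $X$ is klt away from $x$, or
\item $X$ is Gorenstein and lc away from $x$.
\end{itemize}
The first case includes all isolated singularities of index dividing $r$
and embedding dimension at most $N$, Cohen--Macaulay or not.
Our main result is the following.

\begin{theorem}\label{th:main}
For any $N$, $r$ and $C$, there is a positive integer $m$ such that,
for every $X\in\cS(N,r)$ with $\vol(X)\le C$,
the divisor $mZ$ is Cartier and $\cO_Y(-mZ)$ is globally generated.
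Moreover:
\begin{enumerate}
\item The volume takes only finitely many values in $[0,C]$ on $\cS(N,r)$.
\item The pairs $(E^\nu,\Diff_{E^\nu}(0))$ arising from these singularities,
where $E^\nu$ is the normalization of $E$, form a bounded family.
\end{enumerate}
\end{theorem}

One may bound the dimension and the multiplicity
instead of the embedding dimension (see Lemma~\ref{lm:mult}).
Neither $N$ nor $r$ can be left free, even for surfaces.
Put $\sigma=1/p_1+1/p_2+1/p_3<1$.
The triangle singularities are Gorenstein, and their volumes $1-\sigma$ accumulate.
The rational triple points resolved by a $(-3)$-curve
with three chains of $(-2)$-curves of lengths $p_i-1$
have embedding dimension $4$, and their volumes $(1-\sigma)^2/\sigma$ accumulate.

Ganter \cite{Gan} proved the descending chain condition
for volumes of surface singularities of fixed index.
Zhang \cite[Theorem 3.3]{Zha} gave a lower bound in each dimension
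for positive volumes of Gorenstein isolated singularities.
For klt singularities, the normalized volume is a different invariant,
and its discreteness away from zero is due to Xu and Zhuang \cite{XZ}.

The singularities in Theorem~\ref{th:main}
do not themselves form a bounded family,
because of the infinite series in Arnold's classification.
For instance, $x^2+y^3+y^2z^3+z^{9+p}=0$ has volume $1/6$ for all $p\ge1$.
As $p$ grows, it approaches a surface with a double curve;
see \cite{vS} for this view of series.
Our proof shows that a similar limit exists for any sequence
of Gorenstein singularities of bounded volume and embedding dimension.
It gives the following uniform determinacy.

\begin{theorem}\label{th:jet}
For any $N$ and $C$, there is an integer $n_0$ with the following property.
Let $X\in\cS(N,1)$ be Gorenstein with $\vol(X)\le C$.
Let $(X',x')$ be a normal Cohen--Macaulay germ of the same dimension with
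$\cO_{X',x'}/\fm_{x'}^{n_0}\cong\cO_{X,x}/\fm_x^{n_0}$.
Then $X'$ is Gorenstein, it is lc away from $x'$, and $\vol(X')=\vol(X)$.
\end{theorem}

For canonical rings, no assumption on the volume is needed.

\begin{theorem}\label{th:graded}
Fix $N$.
The projective klt pairs $(S,\Delta)$ with coefficients of the form $1-1/p$,
such that $K_S+\Delta$ is ample and $R(S,\Delta)$ is generated by $N$ elements,
form a bounded family.
In particular, only finitely many signatures $(p_1,\ldots,p_n)$
give a singularity of embedding dimension at most $N$.
\end{theorem}

This contains Theorem~\ref{th:known}.
It also applies to the rings of automorphic forms
of cocompact lattices acting on bounded symmetric domains.
For curves, the generators are described in \cite{Wag,VZB}.

We argue with limits of sequences of local rings.
This idea comes from work on log canonical thresholds \cite{dFM,Kol08,dFEM},
and we use the form of limit studied by Schoutens \cite{Sch}.
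Here the limit need not be normal or algebraic,
and the members of the sequence are not known to be deformations of it.
To pass from the limit back to the sequence,
we show that the lc modification can be recognized from
finitely many coefficients of the characteristic polynomial of the different
of a suitable Noether normalization.
The resulting bounds are not effective.

\section{Proof of Theorem~\ref{th:main}}\label{sc:main}

A \emph{valuation} will mean a positive multiple of the order
along a prime divisor over the normalization of the scheme in question.
Log discrepancies $a(v)$, or $a_B(v)$ in the presence of a boundary $B$,
are extended by homogeneity.
A pair is called lc if all its log discrepancies are non-negative,
even when the boundary has negative coefficients.
For complete local rings we use the definitions in \cite[Section 2.1]{Kol13}.
Completion does not change log discrepancies,
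or the valuations centered at the closed point.
We write $\fm$ for the maximal ideal
and $\mult(\fb)$ for the multiplicity of an $\fm$-primary ideal $\fb$.

\begin{lemma}\label{lm:vol}
There is $\nu_d>0$ such that the following hold
for every $d$-dimensional singularity $X$ which is lc away from $x$.
\begin{enumerate}
\item If $k\ge\vol(X)/\nu_d$, then
\begin{align}\label{eq:k}
 a(v)\ge-k\,v(\fm)\qquad\text{for all $v$ centered at $x$.}
\end{align}
\item If $K_X$ is Cartier and $X$ is not lc, then $\vol(X)\ge\nu_d$.
\item If $\lambda>0$ is rational and $a(v)\ge-\lambda v(\fb)$
for all $v$ centered at $x$, then $\vol(X)\le\lambda^d\mult(\fb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow \cite[Theorem 3.3]{Zha}.
Write $Z=\sum_j\alpha_jE_j$, so that $\alpha_j=-a(E_j)>0$.
By adjunction,
\begin{align}\label{eq:adj}
 \vol(X)=\sum_j\alpha_j\,(K_{S_j}+\Delta_j)^{d-1},
\end{align}
where the $(S_j,\Delta_j)$ are the components of $(E^\nu,\Diff_{E^\nu}(0))$.
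These pairs are lc, their coefficients are $1$ or of the form $1-1/p$,
and $K_{S_j}+\Delta_j$ is ample.
The volumes of such pairs have a positive lower bound $\nu_d$
by \cite[Theorem 1.3]{HMX14}.
This gives (2).
It also gives $Z\le kE$ in (1), so that $Z\le k\dv_Y(g)$ for all $g\in\fm$.
Now (1) follows because $a(v)+v(Z)$ is a log discrepancy of $(Y,E)$.

In (3), for sufficiently divisible $M$,
the ideal $f_*\cO_Y(-MZ)$ contains $\fb^{M\lambda}$
and has multiplicity $M^d\vol(X)$.
\end{proof}

Next we express log discrepancies through a Noether normalization.
Let $A=\bF[[t_1,\ldots,t_d]]$, where $\bF$ is algebraically closed
of characteristic zero, and let $R$ be a finite $A$-algebra.
Assume that, outside a closed subset of $\Spec A$ of codimension at least two,
$R$ is locally free of rank $e>0$
and the $R$-module $\Hom_A(R,A)$ is freely generated by a map $\Phi\colon R\to A$.
This holds for $R=\widehat\cO_{X,x}$ with any system of parameters,
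if $K_X$ is Cartier.
An element $\rho\in R$ such that $\Tr(\xi)=\Phi(\rho\xi)$ for all $\xi$
is called a \emph{different}.

We allow a boundary $B=\frac1q\dv(h)$ with $h\in R$ and $q$ a positive integer.
Unless a boundary is mentioned, we take $h=q=1$.
Put $\delta=\rho^qh$, and let
\begin{align}
 P(T)=T^e+c_1T^{e-1}+\cdots+c_e\in A[T],\qquad c_0=1,
\end{align}
be the characteristic polynomial of $\delta$.
Suppose that $c_e\ne0$.
Then $R$ is generically \'etale over $A$,
and the generator $\Phi$ of the dualizing sheaf
corresponds to the form $dt_1\wedge\cdots\wedge dt_d/\rho$.
The ramification formula gives
\begin{align}\label{eq:ram}
 a_B(v)=a(w)-v(\delta)/q,\qquad w=v|_A.
\end{align}
If $R$ is not normal, the left hand side refers to the normalization,
with the conductor added to $B$.
It does not depend on the Noether normalization.
The values $v(\delta)$ for $v$ over $w$ are the values of the roots of $P$.
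Hence the Newton polygon gives
\begin{align}\label{eq:mu}
 \min_{v|_A=w}a_B(v)=a(w)-\mu_P(w),\qquad
 \mu_P(w):=\max_{j<e,\ c_j\ne0}\frac{w(c_e)-w(c_j)}{q(e-j)}.
\end{align}
In particular, $(\Spec R,B)$ is lc over an open subset of $\Spec A$
if and only if all the pairs
\begin{align}\label{eq:Dj}
 (\Spec A,D_j),\qquad D_j=\frac{\dv(c_e)-\dv(c_j)}{q(e-j)}
 \quad(j<e,\ c_j\ne0),
\end{align}
are lc there.
We write $\ord$ for the order at the origin of $\Spec A$, so that $a(\ord)=d$.

Part (2) of the next lemma is a variant of the Brian\c{c}on--Skoda theorem
of Lipman and Teissier \cite{LT}.
Its use to bound multiplicities follows Huneke and Watanabe \cite{HW}.

\begin{lemma}\label{lm:free}
Let $X\in\cS(N,1)$ satisfy \eqref{eq:k} with an integer $k\ge0$.
Let $t$ be a system of parameters of $R=\widehat\cO_{X,x}$, and put $A=\bC[[t]]$.
\begin{enumerate}
\item For $g\in\fm^{k+1}$, multiplication by $g$ on $R$
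factors through a finite free $A$-module.
\item If $t$ generates a reduction of $\fm$, then $\fm^{2k+d+2}\subset(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $X$ is Gorenstein, then $R$ is free.
Otherwise $X$ is canonical away from $x$.
Let $\widetilde X\to\Spec R$ be the base change of a resolution of $X$,
and let $L$ be the relative canonical bundle.
By Grauert--Riemenschneider vanishing,
$\mathbf R\Gamma(\widetilde X,L)$ is an ideal $J\subset R$ in degree zero.
By duality,
$\mathbf R\Gamma(\widetilde X,\cO)\cong\mathbf R\Hom_A(J,A)$.
This is represented by a bounded complex $F^\bullet$
of finite free $A$-modules in non-negative degrees.

By \eqref{eq:k}, $g$ is a section of $L$.
Multiplication by $g$ therefore factors as $R\to F^\bullet\to J\subset R$
in the derived category.
The map $F^\bullet\to R$ is represented by a chain map.
Thus $g$ factors as $R=H^0(F^\bullet)\subset F^0\to R$.

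(2) A valuation $v$ over $\ord$ has $v(\fm)=1$ and $v(\rho)=d-a(v)\le d+k$.
Hence $\Phi(\xi)=\Tr(\xi/\rho)$ has positive order for $\xi\in\fm^{k+d+1}$.
For $g\in\fm^{k+1}$, part (1) gives $b_l,z_l\in R$ such that
$g\xi=\sum_l\Phi(b_l\xi)z_l$ for all $\xi\in R$.
This lies in $(t)$ when $\xi\in\fm^{k+d+1}$.
\end{proof}

\begin{lemma}\label{lm:mult}
Consider $d$-dimensional singularities of volume at most $C$
which are klt away from $x$, or Gorenstein and lc away from $x$.
A set of these has bounded embedding dimension
if and only if it has bounded multiplicity.
\end{lemma}

\begin{proof}
Put $k=\lceil C/\nu_d\rceil$,
and let $t_1,\ldots,t_d$ generate a reduction of $\fm$.
The colength of $(t)$ is at least $e:=\mult(\fm)$,
and it is at least the embedding dimension minus $d$.
So it suffices to bound this colength under either hypothesis.
In the Gorenstein case it equals $e$, and we use Lemma~\ref{lm:free}(2).

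In the other case, put $n=k+d+1$.
By \eqref{eq:k}, the integral closure $\overline{\fm^n}$
lies in the multiplier ideal $\mathcal J(X,\fm^d)$.
The latter lies in $(t)$ by Skoda's theorem \cite[Section 9.6]{Laz}.
It remains to bound the colength of $\overline{\fm^n}$ in terms of $d$, $n$ and $e$.

Let $H=\sum_jb_jF_j$ be the divisor of $\fm$ on its normalized blow-up.
Then $\cO(-H)$ is ample and globally generated on each $F_j$.
The number of components, their degrees, and the $b_j$ are all at most $e$.
Filter $\cO_{X,x}$ by the function
$\min_j\ord_{F_j}/b_j$, whose values lie in $\frac1{e!}\bZ$.
An element $g$ of level $\lambda<n$ is determined, modulo higher levels,
by its coefficients of order $\lambda b_j$ along the $F_j$.
Now $g^{e!}$ restricts to a section of $\cO(-e!\lambda H)$ on $F_j$.
So a non-zero coefficient has multiplicity at most $\lambda e$
at a fixed general point of $F_j$.
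This bounds the dimension of each graded piece of level less than $n$.
\end{proof}

Let $c>d$ be rational.
We say that $P\in\bF[[u_1,\ldots,u_d]][T]$ is \emph{stable of slope $c$}
if the following two conditions hold.
First, $\ord(c_j)\ge qcj$ for all $j$, with equality for $j=e$.
Second, if $\bar c_j$ denotes the homogeneous part of $c_j$ of degree $qcj$, then
\begin{align}\label{eq:stable}
 \left(\bP^{d-1},\ \frac{\dv(\bar c_e)-\dv(\bar c_j)}{q(e-j)}\right)
 \quad\text{is lc whenever $j<e$ and $\bar c_j\ne0$.}
\end{align}
These conditions involve only finitely many coefficients of the $c_j$.

\begin{proposition}\label{pr:criterion}
Let $X$ be a singularity with $K_X$ Cartier,
let $0\ne h\in\cO_{X,x}$, and let $u$ be a system of parameters of $\cO_{X,x}$.
Suppose that the characteristic polynomial of $\delta$ over $\bC[[u]]$
is stable of slope $c$.
Let $f\colon Y\to X$ be the normalized blow-up of $(u)$,
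and write $(u)\cO_Y=\cO_Y(-H)$ and $E=H_{\mathrm{red}}$.
Then $(Y,E+f^{-1}_*B)$ is lc near $E$, and
\begin{align}\label{eq:crepant}
 K_Y+E+f^{-1}_*B=f^*(K_X+B)-(c-d)H.
\end{align}
\end{proposition}

\begin{proof}
Let $Y_0$ be the blow-up of $\bA^d$ at the origin,
with exceptional divisor $E_0=\bP^{d-1}$.
The map $\pi\colon Y\to Y_0$ is quasi-finite along $E$, and $\pi^*E_0=H$.
The components of $E$ give the valuations $v$ over $\ord$.
They all satisfy $v(\delta)=qc$, so \eqref{eq:ram} gives \eqref{eq:crepant}.
The divisor $G=\dv_Y(\delta)-qcH$ is effective and $\bQ$-Cartier,
has no component in $E$, and satisfies
\begin{align*}
 K_Y+E+f^{-1}_*B=\pi^*(K_{Y_0}+E_0)+G/q.
\end{align*}
Let $S$ be the normalization of a component of $E$,
with the boundary $\Delta_S$ given by adjunction.
Taking residues, we get
$K_S+\Delta_S=\pi_S^*K_{E_0}+G|_S/q$
for the finite map $\pi_S\colon S\to E_0$.
So a valuation $\eta'$ on $S$ over $\eta$ on $E_0$
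has log discrepancy $a(\eta)-\eta'(G|_S)/q$.

We may assume that the center of $\eta$ lies in the chart $u_1\ne0$.
Take a positive integer $b$ with $bqc\in\bZ$.
Then $\delta^b/u_1^{bqc}$ is a local equation of $bG$.
Since $P(\delta)=0$, its restriction to $S$ is the $b$-th power of a root of
$\sum_j\bar c_j(u/u_1)T^{e-j}$.
Therefore
\begin{align*}
 \eta'(G|_S)\le\max_j\frac{\eta(\bar c_e)-\eta(\bar c_j)}{e-j}\le q\,a(\eta)
\end{align*}
by \eqref{eq:stable}, and $(S,\Delta_S)$ is lc.
By inversion of adjunction \cite{Kaw},
a pair is lc near a reduced part of its boundary
if the induced pair on the normalization of that part is lc.
This proves the proposition.
\end{proof}

We now construct limits.
Let $X_i$ be a sequence of $d$-dimensional singularities with $K_{X_i}$ Cartier,
and let $R_i$ be their complete local rings.
We call the sequence \emph{tame} if there are $N$ and $s$ such that, for every $i$:
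\begin{itemize}
\item $R_i$ has embedding dimension at most $N$;
\item $R_i$ has a system of parameters $t$ with $\fm^s\subset(t)$;
\item for every system of parameters $u$,
multiplication by any element of $\fm^s$
factors through a finite free $\bC[[u]]$-module.
\end{itemize}

Fix a non-principal ultrafilter on the indices.
The words \emph{almost all} will refer to it.
Let $\bK$ be the ultrapower of $\bC$, which is a field isomorphic to $\bC$.
The \emph{limit} $R$ of the sequence is the ultraproduct of the $R_i$
modulo the intersection of the powers of its maximal ideal.
It is a local $\bK$-algebra, and depends only on the rings $R_i/\fm^i$.
The same construction applied to $\bC[[t]]$ gives $\bK[[t]]$,
the limit of power series being taken coefficient by coefficient.

Choose systems of parameters $u=(u_1,\ldots,u_d)$ of the $R_i$
whose ideals contain a fixed power of $\fm$; for example, $u=t$.
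We omit the index $i$ from the notation.
Then $R_i$ is generated over $\bC[[u]]$ by elements $z_1,\ldots,z_\ell$,
with $\ell$ independent of $i$.
Any map from a free module to $R_i$ lifts to $\bC[[u]]^\ell$.
So tameness gives $b_{jl}\in R_i$ such that
\begin{align}\label{eq:dual}
 u_j^s\,\xi=\sum_{l=1}^\ell\Phi(b_{jl}\xi)\,z_l
 \qquad\text{for all $\xi$ and all $j=1,\ldots,d$.}
\end{align}
Taking traces, we obtain
\begin{align}\label{eq:trace}
 u_j^s\Tr(\xi)=\sum_l\Phi(b_{jl}z_l\xi),\qquad u_j^s\rho=\sum_lb_{jl}z_l.
\end{align}
The maps $\Phi$ and the identity \eqref{eq:dual} pass to the limit.
Thus $R$ is finite over $\bK[[u]]$.
Where $u_j\ne0$, the identity \eqref{eq:dual} gives a dual basis.
Hence, away from the origin, $R$ is locally free and $\Phi$ generates its dual.
The first formula in \eqref{eq:trace} then holds on $R$ too,
so the trace of $R$ is the limit of the traces of the $R_i$.
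It follows that almost all $R_i$ have the same rank as $R$,
that the limit of the differents is a different,
and that characteristic polynomials commute with limits.

We shall also use \emph{specialization}.
If $\Lambda\subset\bK$ is a finitely generated $\bC$-subalgebra,
then representatives of its generators define homomorphisms $\Lambda\to\bC$
for almost all $i$.
So any property of finitely many elements of $\bK$
which spreads out over such a $\Lambda$
holds for their $i$-th components, for almost all $i$.

Let $U$ be the punctured spectrum of $R$.

\begin{lemma}\label{lm:connected}
The scheme $U$ is connected.
\end{lemma}

\begin{proof}
Suppose that $\epsilon\in\Gamma(U,\cO)$ is an idempotent other than $0$ and $1$.
For large $n$ there are $\epsilon_j\in R$ restricting to $t_j^n\epsilon$, with
$\epsilon_j^2=t_j^n\epsilon_j$ and $t_l^n\epsilon_j=t_j^n\epsilon_l$.
For almost all $i$, their representatives in $R_i$
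satisfy these relations modulo $(t)^{2n+1}$.

On the normalized blow-up of $(t)$ in $\Spec R_i$,
the function $\epsilon_j/t_j^n$ is integral, hence regular, on the $j$-th chart.
On the closed fiber these functions agree and take only the values $0$ and $1$.
The fiber is connected because $R_i$ is normal.
Replacing $\epsilon$ by $1-\epsilon$ if necessary,
we may assume that the value is $0$ for almost all $i$.
Then $\ord\Tr(\epsilon_1)>n$ on almost all $R_i$, and hence on $R$.
But on $R$, this trace is $t_1^n$ times the rank of $\epsilon\cO_U$,
which is not zero.
\end{proof}

We say that $(R,B)$ is \emph{lc away from the origin}
if $c_e\ne0$ and $a_B(v)\ge0$ for all $v$ with center in $U$.

\begin{lemma}\label{lm:limit}
If all $X_i$ satisfy \eqref{eq:k} with the same $k$,
then $R$ is lc away from the origin.
\end{lemma}

\begin{proof}
We use the parameters $t$.
By \eqref{eq:mu}, the polynomial $P$ of each $X_i$ satisfies
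\begin{align}\label{eq:kt}
 \mu_P(w)\le a(w)+k\,w(t)
\end{align}
for all $w$ centered at the origin, where $w(t)=\min_lw(t_l)$.
In particular $\ord(c_e)\le e(d+k)$, so $c_e\ne0$ in the limit.
A violation of \eqref{eq:kt} in the limit would be witnessed
by one divisor over the origin of $\bA^d_\bK$
and finitely many coefficients of the $c_j$.
It would specialize to a violation for almost all $i$.
So \eqref{eq:kt} holds for $R$.

Take a log resolution of the $D_j$ in \eqref{eq:Dj}.
Let $F$ be a component of the resulting normal crossing divisor
which is not contracted to the origin.
At a closed point of $F$, consider the monomial valuation $w$
with weight $M$ along $F$ and weight $1$ on the other coordinates.
Then $w(t)$ stays bounded as $M\to\infty$.
Dividing \eqref{eq:kt} by $M$, we obtain $\mu_P(\ord_F)\le a(F)$.
Hence the pairs \eqref{eq:Dj} are lc away from the origin.
\end{proof}

The next proposition is the main step.
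It constructs the lc modification of the limit
in a form which can be specialized.

\begin{proposition}\label{pr:key}
Let $R$ be the limit of a tame sequence, and let $B=\frac1q\dv(h)$.
Suppose that $(R,B)$ is lc away from the origin, but is not lc.
Then $R$ has a system of parameters $u$ such that
the characteristic polynomial of $\rho^qh$ over $\bK[[u]]$,
for any different $\rho$ over $\bK[[u]]$,
is stable of slope $d+1/m$ for some positive integer $m$.
\end{proposition}

\begin{proof}
\emph{Step 1. We embed $\Spec R$ in an algebraic family.}
Until Step 5, the symbols $\Phi$, $\rho$, $\delta$ and $c_j$ refer to $A=\bK[[t]]$.
Let $\gamma$ be the product of $t_1,\ldots,t_d$ and the non-zero $c_j$.
Take a log resolution $W\subset\bP^M_A$ of $\gamma=0$
which is an isomorphism over $\gamma\ne0$.
Cover $W$ by finitely many affine open sets, on each of which:
\begin{itemize}
\item $W$ is cut out by $M$ equations in an open subset of $\bP^M_A$;
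\item the components of $\gamma=0$ have equations $f_\alpha$;
\item the $t_l$, the non-zero $c_j$, and the Jacobian of $W\to\Spec A$
are units times monomials in the $f_\alpha$.
\end{itemize}

By Popescu's theorem \cite{Pop},
$A$ is a filtered colimit of smooth $\bK[t]$-algebras.
The data above are of finite presentation.
So are $R$, $\Phi$, $\rho$, $h$,
and the identities \eqref{eq:dual} and \eqref{eq:trace}.
They therefore descend to a smooth $\bK[t]$-algebra $Q$ with a map $Q\to A$,
and we may take $Q$ to be a domain.
We obtain a finite $Q$-algebra $\cR$,
and a projective morphism $\cW\to\Spec Q$
which is an isomorphism over $\gamma\ne0$.
Outside the codimension $d$ subset $V(t)$,
the algebra $\cR$ is locally free and $\Phi$ generates its dual.
After enlarging $Q$, we may assume that
the descended $c_j$ are the coefficients of the characteristic polynomial
of $\delta$ on $\cR$, and that those which vanish in $A$ vanish in $Q$.

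Let $p\in\Spec Q$ be the image of the origin.
The map $\widehat Q_p\to A$ is surjective.
So we can write $\widehat Q_p=\bK[[t,y_1,\ldots,y_n]]$,
where the $y_l$ generate the kernel.
At a closed point of $W$, the $M$ equations and the $f_\alpha$ vanishing there
are part of a regular system of parameters of $\bP^M_A$.
Together with the $y_l$, their lifts are therefore
part of a regular system of parameters of $\bP^M_{\widehat Q_p}$.
After shrinking $\Spec Q$ around $p$, it follows that
$\cW$ is a log resolution of $\gamma=0$, with the same multiplicities as $W$.
Moreover, if $\Sigma\subset\cW$ is the reduced divisor of $\gamma$, then
\begin{align}\label{eq:snc}
 \Sigma+\dv(y_1\cdots y_n)
 \text{ has simple normal crossings on }\cW\times_Q\widehat Q_p.
\end{align}
Since the multiplicities agree,
the analogues of the pairs \eqref{eq:Dj} on $\Spec Q$ are lc outside $V(t)$,
and one of them is not lc at $p$.

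\emph{Step 2. We take the semi-log canonical modification of the family.}
Let $\cX$ be the spectrum of the double dual of $\cR$ over $Q$,
and put $\cB=\frac1q\dv(h)$.
The scheme $\cX$ is reduced, equidimensional and $S_2$,
and its dualizing sheaf is invertible.
By \eqref{eq:mu}, the sum of $\cB$ and the conductor
has coefficients at most one on the normalization.
A Gorenstein curve singularity whose conductor is reduced on the normalization
is a node.
Hence $(\cX,\cB)$ is a demi-normal pair.
It is semi-log canonical outside $V(t)$, but not at every point over $p$.

There is only one point $o$ over $p$.
Otherwise the completion would have an idempotent
of rank strictly between $0$ and $e$.
Its restriction to $y=0$ would contradict Lemma~\ref{lm:connected}.

By \cite[Corollary 1.2]{OX},
a demi-normal pair with $\bQ$-Cartier log canonical divisor
has a semi-log canonical modification $g\colon\cY\to\cX$.
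Let $\cZ$ be the pull-back of $K_\cX+\cB$
minus the log canonical divisor of the modification.
It is effective, exceptional, and anti-ample over $\cX$.
For sufficiently divisible $m$,
the ideal $\fa=g_*\cO_\cY(-m\cZ)\subset\cO_\cX$ generates $\cO_\cY(-m\cZ)$,
and $o\in V(\fa)\subset V(t)$.
The function
\begin{align}
 a'(v)=a_\cB(v)+v(\fa)/m
\end{align}
is the log discrepancy of an lc pair $(\cY^\nu,\Theta)$,
in which every component of $\cZ$ has coefficient one.
Thus $a'\ge0$, with equality on the components of $\cZ$.

\emph{Step 3. We show that}
\begin{align}\label{eq:y}
 a'(v)\ge v(y_1\cdots y_n)\qquad\text{for all $v$ centered at $o$.}
\end{align}
Take $b\in\fa$.
Let $\sigma_j$ be the $j$-th coefficient
of the characteristic polynomial of $\theta=b^q/\delta^m$ over $Q$.
It is regular where $\gamma\ne0$.
By \eqref{eq:ram} and $a'\ge0$,
we have $v(\theta)\ge-qm\,a(w)$ for every $v$ over a valuation $w$ of $Q$.
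Hence $w(\sigma_j)\ge-jqm\,a(w)$.

Let $\omega$ be a local generator of the canonical bundle of $\Spec Q$.
The last inequality, applied to the components of $\Sigma$, says that
$\sigma_j\omega^{\otimes jqm}$ is a section of $jqm(K_\cW+\Sigma)$.
For $w$ centered at $p$, it follows from \eqref{eq:snc} that
\begin{align*}
 w(\sigma_j)+jqm\,a(w)\ \ge\ jqm\,a_{(\cW,\Sigma)}(w)\ \ge\ jqm\,w(y_1\cdots y_n).
\end{align*}
This holds for every $j$, so
$v(\theta)+qm\,a(w)\ge qm\,w(y_1\cdots y_n)$ for all $v$ over $w$.
Taking the minimum over $b\in\fa$ gives \eqref{eq:y}.

\emph{Step 4. We choose $u$.}
Let $z$ be a generic point of the fiber of $\cY^\nu$ over $o$,
and let $\kappa$ be its codimension in $\cY^\nu$.
Choose $\kappa$ generators of a reduction of $\fm_z$.
Together with lifts of a transcendence basis of the residue field,
they give a map to affine space which is quasi-finite at $z$.
The image of $z$ is the generic point of a linear subspace of codimension $\kappa$.
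Let $v$ be a valuation centered at $z$ over the order along this subspace.
Then $v(\fm_z)=1$.
Since $\Theta\ge\varepsilon\cZ$ for small $\varepsilon>0$, and $z$ lies on $\cZ$,
the ramification formula gives $a'(v)<\kappa$.
On the other hand, $a'(v)\ge n$ by \eqref{eq:y}.
As $\dim\cY=d+n$, the fiber over $o$ has dimension at most $d-1$.

Hence $d$ general elements $u_1,\ldots,u_d\in\fa$
generate $\cO_\cY(-m\cZ)$ along this fiber.
In particular $V(u)\subset V(t)$ near $o$,
and $(u,y)$ is a system of parameters of $\widehat\cO=\widehat\cO_{\cX,o}$.
The subscheme $y=0$ of the punctured spectrum of $\widehat\cO$ is $U$.
The ring $\Gamma(U,\cO)$ is finite over $A$,
and it is local by Lemma~\ref{lm:connected}.
The image of $R$ contains a power of its maximal ideal.
Replace the $u_j$ and $\fa$ by their $M$-th powers, and $m$ by $Mm$, for large $M$.
Then the $u_j|_U$ come from a system of parameters of $R$,
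which we also denote by $u$.

\emph{Step 5. We prove stability.}
Put $c=d+1/m$.
Let $\rho'$ be a different of $\widehat\cO$ over $\bK[[u,y]]$,
and let $P'$ be the characteristic polynomial of $\delta'=\rho'^qh$.
The finite map $\Spec\widehat\cO\to\Spec\bK[[u,y]]$ is flat along $U$,
since $\cX$ is Cohen--Macaulay outside $V(t)$.
So $P'|_{y=0}$ is the characteristic polynomial of $\delta'|_U$ over $\bK[[u]]$.
Also, $\rho'|_U$ agrees with any different of $R$ over $\bK[[u]]$
up to a unit of $\Gamma(U,\cO)$.
Hence the roots of $P'|_{y=0}$ have the same values
as the roots of the polynomial $P$ in the statement.
From now on, $e$ and $c_j$ denote the degree and the coefficients of this $P$.

The valuations over the $(u)$-adic order of $\bK[[u,y]]$
come from the components of $\cZ$.
They satisfy $0=a'(v)=d-v(\delta')/q+1/m$.
So all roots of $P'$ have $(u)$-adic order $qc$.
Setting $y=0$, we obtain $\ord(c_j)\ge qcj$.

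Let $w$ be a valuation of $\bK[[u]]$ with integer values, centered at the origin.
Extend it to $\bK[[u,y]]$ by giving each $y_l$ an integer weight $M$.
The extension $w_M$ has log discrepancy $a(w)+nM$.
So \eqref{eq:y} gives $\mu_{P'}(w_M)\le a(w)+(c-d)w(u)$.
As $M\to\infty$, the value of $w_M$ on a power series
tends to the value of $w$ on its restriction to $y=0$. Therefore
\begin{align}\label{eq:final}
 \mu_P(w)\le a(w)+(c-d)\,w(u).
\end{align}
For $w=\ord$, this gives $\ord(c_e)=qce$.

Finally, let $\eta$ be a valuation on $\bP^{d-1}$ with integer values,
centered in the chart $u_1\ne0$, say.
For a power series with homogeneous parts $\varphi_i$, put
\begin{align*}
 w\Bigl(\sum_i\varphi_i\Bigr)=\min_i\bigl(Mi+\eta(\varphi_i/u_1^i)\bigr).
\end{align*}
Then $a(w)=a(\eta)+dM$ and $w(u)=M$.
For large $M$, we have $w(c_j)=qcjM+\eta(\bar c_j)$ whenever $\bar c_j\ne0$.
Substituting in \eqref{eq:final}, we get
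$\eta(\bar c_e)-\eta(\bar c_j)\le q(e-j)\,a(\eta)$,
which is \eqref{eq:stable}.
\end{proof}

\begin{corollary}\label{cr:transfer}
In the situation of Proposition~\ref{pr:key},
represent $h$ and $u$ by elements of the rings $\cO_{X_i,x}$.
Then, for almost all $i$, the hypotheses of Proposition~\ref{pr:criterion}
hold on $X_i$ with $c=d+1/m$,
and the ideal $(u)$ has the same multiplicity on $X_i$ as on $R$.
\end{corollary}

\begin{proof}
Such representatives exist, since we may alter them modulo $\fm^i$.
If $\fm^{s'}\subset(u)$ in $R$,
then $\fm^{s'}\subset(u)+\fm^{s'+1}$ in almost all $R_i$,
and so $\fm^{s'}\subset(u)$ by Nakayama's lemma.
The discussion following \eqref{eq:trace} now applies to $u$.
It shows that the ranks over the rings of power series in $u$,
which are the multiplicities, agree for almost all $i$.
It also shows that $P$ is the limit of the characteristic polynomials on the $R_i$.
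Stability specializes, because log resolutions of the pairs \eqref{eq:stable}
spread out.
\end{proof}

\begin{proposition}\label{pr:sequence}
Let $X_i$ be a tame sequence whose limit $R$ is lc away from the origin.
There is an $m$ such that, for almost all $i$,
the singularity $X_i$ is lc away from $x$,
the divisor $mZ$ is Cartier, and $\cO_Y(-mZ)$ is globally generated.
Moreover, for almost all $i$, the volume of $X_i$ equals a number
which depends only on the $\bK$-algebra $R$.
\end{proposition}

\begin{proof}
If $R$ is not lc, apply Corollary~\ref{cr:transfer} with $B=0$.
By Proposition~\ref{pr:criterion},
the normalized blow-up of $(u)$ is the lc modification of almost every $X_i$.
We have $mZ=H$ and $\vol(X_i)=\mult(uR)/m^d$.
The same $u$ and $m$ work for any tame sequence with limit $R$.

Suppose now that $R$ is lc.
We show that almost all $X_i$ are lc.
Choose a rational $\varepsilon>0$ with $\varepsilon^d\mult(tR)<\nu_d$.
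Let $\lambda_0\ge0$ be the largest number such that
$a(v)\ge\lambda_0v(t)$ for all valuations $v$ of $R$.
Choose a rational $\lambda\in(\lambda_0,\lambda_0+\varepsilon)$
and a positive integer $q$ with $q\lambda\in\bZ$.
Let $h$ be a general form of degree $q\lambda$ in $t$ over $\bK$,
and put $B=\frac1q\dv(h)$.

Take a log resolution of the pairs \eqref{eq:Dj} attached to $(R,0)$
and of the ideal $(t)\subset\bK[[t]]$.
By Bertini's theorem on the strata in the closed fiber,
the strict transform of $h=0$ is smooth
and transverse to the normal crossing divisor.
Hence $(R,B)$ is lc away from the origin and is not lc, and
\begin{align}\label{eq:eps}
 a_B(v)\ge-\varepsilon\,v(t)\qquad\text{for all $v$.}
\end{align}
Take $u$ and $m$ as in Proposition~\ref{pr:key}.
The Rees valuations of $(u)$ satisfy $a_B(v)=-v(u)/m$.
By \eqref{eq:eps}, they satisfy $v(t)\ge v(u)/(m\varepsilon)$.
The valuative criterion for integral dependence gives
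$\mult(uR)\le(m\varepsilon)^d\mult(tR)$.

By Corollary~\ref{cr:transfer} and Proposition~\ref{pr:criterion},
almost every $X_i$ is lc away from $x$
and satisfies $a(v)\ge a_B(v)\ge-v(u)/m$.
Lemma~\ref{lm:vol}(3) gives
\begin{align*}
 \vol(X_i)\le\mult(uR)/m^d\le\varepsilon^d\mult(tR)<\nu_d.
\end{align*}
So $X_i$ is lc by Lemma~\ref{lm:vol}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $d\le N$, we may fix $d$.
First let $r=1$.
If no $m$ works, choose $X_i\in\cS(N,1)$ with $\vol(X_i)\le C$
for which $m=i!$ fails.
By Lemma~\ref{lm:vol}, all $X_i$ satisfy \eqref{eq:k} with the same $k$.
The sequence is tame by Lemma~\ref{lm:free},
and its limit is lc away from the origin by Lemma~\ref{lm:limit}.
By Proposition~\ref{pr:sequence}, one $m$ works for almost all $i$.
So does every multiple of $m$, which is a contradiction.

For general $r$, we may assume that $X$ is klt away from $x$.
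Let $X^+\to X$ be the index one cover. Its degree $r'$ divides $r$.
The lc modification of $X^+$ is the normalization of $Y$ in $X^+$,
and its divisor $Z^+$ is the pull-back of $Z$.
Thus $\vol(X^+)=r'\vol(X)$,
and the multiplicity of $X^+$ is at most $r'$ times that of $X$.
By Lemma~\ref{lm:mult}, applied to $X$ and then to $X^+$,
we have $X^+\in\cS(N',1)$, where $N'$ depends only on $N$, $r$ and $C$.

Take $m$ which works for all these covers.
For a point of $E$, choose a function on $X^+$
which generates $\cO(-mZ^+)$ at all points above it.
Its norm is a section of $\cO_Y(-r'mZ)$
and a local equation of $r'mZ$ at that point.
Hence $rm$ works for $X$.

With $m$ as in the statement, we have $\vol(X)\in m^{-d}\bZ$.
This proves (1).
In \eqref{eq:adj} we have $\alpha_j\ge1/r$, so the number of components is bounded.
The volume of each component lies in the finite set $m^{1-d}\bZ\cap(0,rC]$.
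By \cite[Theorem 1.1]{HMX18}, lc pairs of fixed dimension,
with coefficients in a set satisfying the descending chain condition
and with ample log canonical divisor of fixed volume, form a bounded family.
This proves (2).
\end{proof}

\section{Proof of Theorem~\ref{th:jet}}

\begin{proof}[Proof of Theorem~\ref{th:jet}]
If the theorem fails, there are counterexamples $(X_i,X_i')$ with $n_0=i$,
all of the same dimension $d$.
As in Section~\ref{sc:main}, the sequence $X_i$ is tame
and its limit $R$ is lc away from the origin.
Let $t$ and $s$ be as in the definition of tameness.

For $i>s+1$, use the isomorphism of jets
to lift $t$ to elements $t'$ of the complete local ring $R_i'$ of $X_i'$.
Nakayama's lemma gives $\fm^s\subset(t')$.
Hence $t'$ is a system of parameters, and $R_i'/(t')\cong R_i/(t)$.
Since $R_i'$ is Cohen--Macaulay, it is therefore Gorenstein.
It is free over every Noether normalization,
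and it has the same embedding dimension as $R_i$.
So the $X_i'$ with $i>s+1$ form a tame sequence.
Its limit is again $R$, because the limit depends only on the rings $R_i'/\fm^i$.

By Proposition~\ref{pr:sequence}, almost all $X_i'$ are lc away from $x'$
and satisfy $\vol(X_i')=\vol(X_i)$.
This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:graded}}

Let $(S,\Delta)$ be as in Theorem~\ref{th:graded},
of dimension $d-1\ge1$.
Put $X=\Spec R(S,\Delta)$, with vertex $x$, and
\begin{align*}
 Y=\Spec_S\bigoplus_{j\ge0}\cO_S\bigl(\lfloor j(K_S+\Delta)\rfloor\bigr).
\end{align*}
The map $f\colon Y\to X$ contracts the zero section $E\cong S$.
We recall the standard properties of this construction \cite{Wat,Kol04}.
The canonical module of $R(S,\Delta)$ is $R(S,\Delta)(1)$, so $K_X$ is Cartier.
The pair $(Y,E)$ is plt, with $\Diff_E(0)=\Delta$, and $K_Y+E=f^*K_X-E$.
Thus $X\in\cS(N,1)$, the morphism $f$ is its lc modification, and $Z=E$.

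\begin{lemma}\label{lm:graded}
We have $\vol(X)\le\binom{N+d+3}{N}$.
\end{lemma}

\begin{proof}
Every element of $\fm$ vanishes on $E$.
So $a(v)\ge-v(E)\ge-v(\fm)$, which is \eqref{eq:k} with $k=1$.
Let $t$ generate a reduction of $\fm$.
By Lemma~\ref{lm:free}(2), we have $\fm^{d+4}\subset(t)$.
By Lemma~\ref{lm:vol}(3),
\begin{align*}
 \vol(X)\le\mult(\fm)\le\dim_\bC\cO_{X,x}/(t)
 \le\dim_\bC\cO_{X,x}/\fm^{d+4}\le\binom{N+d+3}{N}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graded}]
Since $d\le N$, Lemma~\ref{lm:graded} bounds $\vol(X)$ in terms of $N$.
Theorem~\ref{th:main}(2) then shows that the pairs $(S,\Delta)$
form a bounded family.

Theorem~\ref{th:main} also gives an integer $m$, depending only on $N$,
such that $mE$ is Cartier.
At the generic point of a component of $\Delta$ with coefficient $1-1/p$,
the Cartier index of $E$ is $p$.
For a generalized triangle singularity of embedding dimension at most $N$,
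every $p_i$ therefore divides $m$, and $n=d+1\le N+1$.
This leaves finitely many signatures.
\end{proof}

\begin{thebibliography}{HMX18}

\bibitem[Arn]{Arn}
V.~I.~Arnold,
\emph{Critical points of smooth functions and their normal forms},
Russian Math. Surveys \textbf{30} (1975).

\bibitem[BdFF]{BdFF}
S.~Boucksom, T.~de Fernex and C.~Favre,
\emph{The volume of an isolated singularity},
Duke Math. J. \textbf{161} (2012).

\bibitem[dFEM]{dFEM}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a},
\emph{Log canonical thresholds on varieties with bounded singularities},
arXiv:1004.3336.

\bibitem[dFM]{dFM}
T.~de Fernex and M.~Musta\c{t}\u{a},
\emph{Limits of log canonical thresholds},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem[Dol]{Dol}
I.~V.~Dolgachev,
\emph{Automorphic forms and quasihomogeneous singularities},
Funct. Anal. Appl. \textbf{9} (1975).

\bibitem[Gan]{Gan}
F.~M.~Ganter,
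\emph{Properties of $-P\cdot P$ for Gorenstein surface singularities},
Math. Z. \textbf{223} (1996).

\bibitem[HLU]{HLU}
K.~Hashimoto, H.~Lee and K.~Ueda,
\emph{On a certain generalization of triangle singularities},
arXiv:1501.07086.

\bibitem[HMX14]{HMX14}
C.~D.~Hacon, J.~McKernan and C.~Xu,
\emph{ACC for log canonical thresholds},
Ann. of Math. \textbf{180} (2014).

\bibitem[HMX18]{HMX18}
C.~D.~Hacon, J.~McKernan and C.~Xu,
\emph{Boundedness of moduli of varieties of general type},
J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[HW]{HW}
C.~Huneke and K.-i.~Watanabe,
\emph{Upper bound of multiplicity of F-pure rings},
Proc. Amer. Math. Soc. \textbf{143} (2015).

\bibitem[Kaw]{Kaw}
M.~Kawakita,
\emph{Inversion of adjunction on log canonicity},
Invent. Math. \textbf{167} (2007).

\bibitem[Kol04]{Kol04}
J.~Koll\'ar,
\emph{Seifert $G_m$-bundles},
arXiv:math/0404386.

\bibitem[Kol08]{Kol08}
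J.~Koll\'ar,
\emph{Which powers of holomorphic functions are integrable?},
arXiv:0805.0756.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar,
\emph{Singularities of the minimal model program},
Cambridge University Press, 2013.

\bibitem[Laz]{Laz}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry II},
Springer, 2004.

\bibitem[LT]{LT}
J.~Lipman and B.~Teissier,
\emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda
about integral closures of ideals},
Michigan Math. J. \textbf{28} (1981).

\bibitem[OX]{OX}
Y.~Odaka and C.~Xu,
\emph{Log-canonical models of singular pairs and its applications},
Math. Res. Lett. \textbf{19} (2012).

\bibitem[Pop]{Pop}
D.~Popescu,
\emph{General N\'eron desingularization and approximation},
Nagoya Math. J. \textbf{104} (1986).

\bibitem[Sch]{Sch}
H.~Schoutens,
\emph{Classifying singularities up to analytic extensions of scalars},
arXiv:math/0508236.

\bibitem[vS]{vS}
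D.~van Straten,
\emph{Weakly normal surface singularities and their improvements},
thesis, Leiden, 1987.

\bibitem[VZB]{VZB}
J.~Voight and D.~Zureick-Brown,
\emph{The canonical ring of a stacky curve},
Mem. Amer. Math. Soc. \textbf{277} (2022), no.~1362.

\bibitem[Wag]{Wag}
P.~Wagreich,
\emph{Algebras of automorphic forms with few generators},
Trans. Amer. Math. Soc. \textbf{262} (1980).

\bibitem[Wah]{Wah}
J.~Wahl,
\emph{A characteristic number for links of surface singularities},
J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Wat]{Wat}
K.-i.~Watanabe,
\emph{Some remarks concerning Demazure's construction of normal graded rings},
Nagoya Math. J. \textbf{83} (1981).

\bibitem[XZ]{XZ}
C.~Xu and Z.~Zhuang,
\emph{Boundedness of log Fano cone singularities and discreteness of local volumes},
arXiv:2404.17134.

\bibitem[Zha]{Zha}
Y.~Zhang,
\emph{On the volume of isolated singularities},
arXiv:1301.6121.

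\end{thebibliography}

\end{document}
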